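# On the classification of continuous state branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe every continuous state branching process (CSBP) with finitely many types in a non-degenerate càdlàg environment. We also give necessary and sufficient conditions for Galton–Watson processes in varying or random environment to converge to such a process. No moment or bounded variation assumption is made. Both results come from a homeomorphism which turns compositions of Laplace exponents into ordinary sums. For i.i.d. environments it yields a Lévy–Khintchine formula. The limit is specified by a branching mechanism, a Brownian motion acting on the growth rates, and a Poisson measure of catastrophes which need not be multiplicative. Convergence then reduces to that of an explicit sum of i.i.d. random variables. As an application, we obtain integral tests for extinction and explosion and the convergence of extinction times.

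**Key words.** Continuous state branching processes, random environment, varying environment, scaling limits, Lévy–Khintchine formula, extinction.

**A.M.S. Classification.** 60J80, 60K37, 60F17, 60G51, 60J25.

## 1 Introduction

Continuous state branching processes were introduced by Jiřina [18] to model large populations. In a constant environment, three theorems explain what they are. Silverstein [25] showed that they are parametrized by branching mechanisms. Lamperti [21] proved that they are exactly the scaling limits of Galton–Watson (GW) processes. Grimvall [14] found necessary and sufficient conditions for this convergence. For several types, see [26, 8].

To our knowledge, none of these theorems has a full counterpart in a random environment. Bansaye, Pardo and Smadi [2] multiplied a CSBP by catastrophes, given by a Lévy process with bounded variation paths, and found four regimes for the speed of extinction. They presented their model as one particular class of CSBP in random environment. General Lévy noises were then constructed by He, Li and Xu [16] and by Palau and Pardo [24], and the long time behavior has been studied in detail, see for instance [22, 3, 7, 23]. In these works, the way in which the environment acts is part of the definition. This leaves two questions. In what other ways can it act? And which discrete populations do these processes approximate?

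Several sufficient conditions for convergence are known. Kurtz [20] and Borovkov [6] treated offspring laws with finite variance. Bansaye and Simatos [4] removed the moment assumptions in a varying environment, but required a drift of bounded variation. Their limits may have nonlinear jumps at fixed times. Fang and Li [9] and Fang, Li and Liu [10] developed this bounded variation theory further. Bansaye, Caballero and Méléard [1] gave sufficient conditions in i.i.d. environments which allow a general Lévy noise on the growth rate. Gumenyuk, Hasebe and Pérez [15] classified the inhomogeneous CSBP whose dependence on time is absolutely continuous.

In this work we answer both questions, for any finite number of types. Let $f_{n,k}$ be the offspring generating function in generation $k$ of the $n$-th model. Divide the population by $N_n$ and speed up time by $\gamma_n$. We show that the transition kernels have a non-degenerate limit if and only if the sum

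$$\sum_{k\le \gamma_n t}\log\frac{N_n\big(1-f_{n,k}(1-\lambda/N_n)\big)}{\lambda}$$

converges as a function of $(t,\lambda)$ (Theorem 3). The limit of this sum parametrizes all CSBP in a varying environment (Theorem 1). The statement is pathwise, so it applies to random environments with any dependence structure. The growth rates may be driven by an arbitrary càdlàg path, whereas every other effect of the environment necessarily has bounded variation.

For i.i.d. environments we deduce a Lévy–Khintchine formula (Corollary 2) and the analogue of the theorems of Lamperti and Grimvall (Theorem 4). The model of [2, 16, 24] is exactly the case where a Lindeberg condition holds. We exclude throughout the bottlenecks considered in [4], in which one generation multiplies the population by a factor tending to $0$ or $\infty$. Remark 2 shows that the limit need not be Markov when they occur.

Comparing products with sums is the principle of product integration [13]. It also underlies the theory of Lévy processes in Lie groups [17, 11] and in groups of diffeomorphisms [12]. Here the maps are not invertible, and no regularity of the characteristics is assumed. These properties are replaced by Lemma 5, which shows that a single additive quantity controls the nonlinearity of a Laplace exponent at all scales.

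Section 2 states the classification, and Section 3 deals with scaling limits. Section 4 establishes the correspondence between compositions and sums, on which everything rests. Section 5 applies it to extinction and explosion. Technical lemmas are collected in Section 6.

## 2 CSBP in varying and in random environment

Fix the number $d\ge1$ of types. Products, quotients, exponentials, logarithms and inequalities of vectors are taken coordinatewise. We write $|\cdot|$ for the maximum norm, $\mathbf e_i$ for the unit vectors, $\mathbf 1=(1,\dots,1)$ and $\Lambda=(0,\infty)^d$. The state space is the one-point compactification $E=\mathbb R_+^d\cup\{\infty\}$, with $e^{-\langle\lambda,\infty\rangle}=0$.

Let $\mathfrak B$ be the set of maps $F:\Lambda\to\Lambda$ of the form

$$F_i(\lambda)=\kappa_i+\langle b_i,\lambda\rangle+\int_{\mathbb R_+^d}\big(1-e^{-\langle\lambda,z\rangle}\big)\pi_i(dz),\qquad \kappa_i\ge0,\ b_i\ge 0. \tag{1}$$

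These are the maps for which $e^{-\langle x,F\rangle}$ is the Laplace transform of a law on $E$ for every $x\in\mathbb R_+^d$. They form a semigroup under composition. A *branching mechanism* is a map $\psi:\Lambda\to\mathbb R^d$ of the form

$$\psi_i(\lambda)=-\kappa_i-\langle b_i,\lambda\rangle+\beta_i\lambda_i^2+\int_{\mathbb R_+^d}\big(e^{-\langle\lambda,z\rangle}-1+\lambda_iz_i\mathbf 1_{\{|z|\le1\}}\big)\mu_i(dz), \tag{2}$$

where $\kappa_i,\beta_i\ge0$, $b_{ij}\ge0$ for $j\ne i$, and $\int 1\wedge(z_i^2+\sum_{j\ne i}z_j)\,\mu_i(dz)<\infty$.

Let $C$ be the space of continuous maps $\mathbb R^d\to\mathbb R^d$, with the seminorms $\|h\|_L=\sup_{|y|\le L}|h(y)|$, $L\geq1$. Put

$$h_F(y)=\log F(e^y)-y,\qquad a(h)=\sum_{i=1}^d\big(h_i(0)-h_i(\mathbf e_i)\big).$$

Convergence of maps $F$ means convergence of $h_F$ in $C$. The functional $a$ is linear, and $|a(h)|\le2d\|h\|_1$. By Lemma 5 below, $a(h_F)\ge0$, with equality only when $F(\lambda)=m\lambda$ for some $m\in\Lambda$.

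An *environment* is a family $V=(V_I)$ in $\mathfrak B$, indexed by the bounded intervals $I\subset(0,\infty)$, single points included, such that $V_\emptyset=\mathrm{id}$ and:

- **(V1)** $V_{I\cup J}=V_I\circ V_J$ whenever $J$ is adjacent to $I$ on its right;
- **(V2)** for each $u\ge0$, $V_I\to\mathrm{id}$ as $\delta\to0$, uniformly over the intervals $I$ contained in $(u-\delta,u)$ or in $(u,u+\delta)$.

We write $V_{s,t}=V_{(s,t]}$ and $\eta_I=h_{V_I}$. The *CSBP in the environment $V$* is the Markov process with

$$\mathbb E\big[e^{-\langle\lambda,Z_t\rangle}\,\big|\,Z_s=x\big]=e^{-\langle x,V_{s,t}(\lambda)\rangle}. \tag{3}$$

These axioms express the branching property, the Markov property and the càdlàg dependence on time. That $V_I$ takes values in $\Lambda$ is the non-degeneracy assumption: no transition sends all populations of a given type to $0$, or all of them to $\infty$.

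A *driving path* is a càdlàg path in $C$ of the form

$$H_t(y)=K_t-e^{-y}\Psi_t(e^y)+\sum_{s\le t}h_{G_s}(y), \tag{4}$$

where:

- $K$ is any càdlàg path in $\mathbb R^d$ with $K_0=0$;
- $\Psi_t$ is continuous in $t$, $\Psi_0=0$, and each increment $\Psi_t-\Psi_s$, $s\le t$, is a branching mechanism vanishing at $\mathbf 1$;
- $G_s\in\mathfrak B$, $G_s(\mathbf 1)=\mathbf 1$, and $\sum_{s\le t}a(h_{G_s})<\infty$ for all $t$.

The path $H$ determines $(K,\Psi,G)$. We denote by $H_I$ its increment over an interval $I$.

**Theorem 1.** *There is a bijection between environments and driving paths, characterized as follows. For all $s<t$ and $L$, as the mesh of a partition $I_1<\dots<I_m$ of $(s,t]$ tends to zero,*

$$\sum_{k=1}^m\|\eta_{I_k}-H_{I_k}\|_L\longrightarrow0. \tag{5}$$

*Moreover, along such partitions,*

$$\log V_{s,t}(e^y)=\lim\,(\mathrm{id}+H_{I_1})\circ\dots\circ(\mathrm{id}+H_{I_m})(y), \tag{6}$$

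*and $v(u)=V_{u,t}(\lambda)$ solves the backward equation*

$$\log v(s)=\log\lambda+K_t-K_s-\int_s^t\frac{\Psi(du,v(u))}{v(u)}+\sum_{s<u\le t}\log\frac{G_u(v(u))}{v(u)}. \tag{7}$$

The integral in (7) is the limit of its Riemann sums. The theorem is proved in Section 4.3.

A random environment is called a *Lévy environment* if the maps $V_I$ over disjoint intervals are independent and the law of $V_{s,t}$ depends only on $t-s$.

**Corollary 2.** *The Lévy environments are exactly those driven by*

$$H_t(y)=B_t-te^{-y}\psi(e^y)+\int_0^t\!\!\int_{\mathfrak B}\Big(h_F(y)\,\mathcal N(ds,dF)-h_F(0)\mathbf 1_{\{|h_F(0)|\le1\}}\,\nu(dF)\,ds\Big). \tag{8}$$

*Here $\psi$ is a branching mechanism, $B$ is a centered Brownian motion in $\mathbb R^d$ with covariance $\Sigma$, and $\mathcal N$ is an independent Poisson measure with intensity $ds\,\nu(dF)$. The measure $\nu$ is carried by $\mathfrak B\setminus\{\mathrm{id}\}$ and satisfies*

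$$\int\big(1\wedge|h_F(0)|^2+a(h_F)\big)\,\nu(dF)<\infty. \tag{9}$$

*The law of the environment and the triplet $(\psi,\Sigma,\nu)$ determine each other.*

*Proof.* By (5) and (6), $V$ is a Lévy environment if and only if $H$ is a Lévy process in $C$. The jumps of $H$ are then the functions $h_F$ attached to the atoms of a Poisson measure on $\mathfrak B$.

The process $K=H(0)$ is a Lévy process in $\mathbb R^d$. Also $\sum_{s\le t}a(h_{G_s})$ is finite, with terms at most $d$. These two facts give (9). For each $\lambda$, $\Psi_t(\lambda)$ is a continuous Lévy process, of bounded variation by Proposition 7. It is therefore deterministic and linear in $t$. The Lévy–Itô decomposition of $K$ now gives (8), once its drift is absorbed in the coefficients $b_{ii}$ of $\psi$.

Conversely, under (9), formula (8) defines a driving path with stationary independent increments. The triplet can be read from its law. ∎

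At an atom $(s,F)$ of $\mathcal N$, the population jumps from $x$ to a random state with Laplace transform $e^{-\langle x,F\rangle}$. The catastrophes of [2] are the maps $F(\lambda)=m\lambda$. For $d=1$ and such $\nu$, equation (7) becomes the backward equation of [2, 16, 24] after the substitution $v(s)\mapsto e^{K_s}v(s)$. The other maps $F$ describe brief episodes of demographic noise or of mutation. Brownian noise can act only on the growth rates.

## 3 Scaling limits of Galton–Watson processes

### 3.1 Arbitrary environments

Let $\gamma_n\to\infty$ be integers, and let $N_n\in\Lambda$ be vectors whose coordinates all tend to infinity. In the $n$-th model, generation $k$ is produced according to the vector of generating functions $f_{n,k}$. We assume only that each type has offspring with positive probability. Let $Z^n_t$ be the population in generation $\lfloor\gamma_nt\rfloor$ divided by $N_n$, started from $\lfloor xN_n\rfloor/N_n$.

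To a vector $f$ of generating functions and a scale $N$ we attach the *GW map*

$$F(\lambda)=N\Big(\mathbf 1-f\Big(\mathbf 1-\frac{\lambda\wedge N}{N}\Big)\Big). \tag{10}$$

Let $F_{n,k}$ be the GW map of $(f_{n,k},N_n)$. Let $V^n_I$ be the composition of the $F_{n,k}$ with $k/\gamma_n\in I$, with the smallest $k$ outermost, and put

$$H^n_t=\sum_{k\le\gamma_nt}h_{F_{n,k}}.$$

Write $w_N(\lambda,z)=\prod_j(1-\lambda_j/N_j)^{N_jz_j}$. Iteration of generating functions gives, for $\lambda\le N_n$,

$$\mathbb E\big[w_{N_n}(\lambda,Z^n_t)\,\big|\,Z^n_s=z\big]=w_{N_n}\big(V^n_{s,t}(\lambda),z\big). \tag{11}$$

As $N\to\infty$, $w_N(\lambda,z)\to e^{-\langle\lambda,z\rangle}$, uniformly in $z$ and locally uniformly in $\lambda\in\Lambda$. So convergence of $V^n$ is convergence of the transition kernels.

We say that $V^n\to V$ if there are increasing homeomorphisms $\theta_n$ of $\mathbb R_+$, tending to the identity, such that

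$$\sup_{I\subset(0,T]}\|\eta^n_{\theta_n(I)}-\eta_I\|_L\to0\qquad\text{for all }T,L.$$

Skorokhod spaces are denoted by $D$ and carry the $J_1$ topology.

**Theorem 3.** *Let the $f_{n,k}$ be deterministic. Then $V^n$ converges to an environment $V$ if and only if $H^n$ converges in $D(\mathbb R_+,C)$. In that case the limit of $H^n$ is the driving path of $V$. Moreover, for every $x$, $Z^n$ converges in law in $D(\mathbb R_+,E)$ to the CSBP in the environment $V$. Every environment is such a limit.*

*Proof.* Convergence in $D$ is locally uniform convergence after time changes $\theta_n$ as above. The passage from $V^n$ to $H^n$ commutes with time changes. The equivalence therefore follows from Proposition 8, and the convergence of $Z^n$ from Lemma 13.

Section 4.3 approximates every driving path by step paths with jumps $h_F$, $F\in\mathfrak B$. Such a step path is a limit of paths $H^n$. Indeed, for a jump at time $u$, use the GW map of Lemma 11 in generation $\lceil\gamma_nu\rceil$. In the other generations, give each individual one child of its own type. A diagonal argument completes the proof. ∎

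Now let the $f_{n,k}$ be random, with any joint law. By Skorokhod's representation theorem, if $H^n$ converges in law to $H$, then $(H^n,Z^n)$ converges in law to $(H,Z)$. Given $H$, the process $Z$ is the CSBP driven by $H$.

### 3.2 Independent and identically distributed environments

Assume that for each $n$ the $f_{n,k}$, $k\ge1$, are i.i.d. Put $S_n=H^n_1$. The absence of bottlenecks is expressed by the condition

$$\max_{k\le\gamma_n}|\log F_{n,k}(\mathbf 1)|\quad\text{is tight}. \tag{12}$$

**Theorem 4.** *The following are equivalent.*

*(a) For every $y\in\mathbb R^d$, $S_n(y)$ converges in law to a finite random vector.*

*(b) Condition (12) holds. For every $x$, the annealed law of $Z^n_t$ converges on $E$ for almost every $t$, and the limit tends to $\delta_x$ as $t\to0$.*

*When they hold, $Z^n$ converges in law in $D(\mathbb R_+,E)$ to a CSBP in a Lévy environment. In that case the random maps $V^n_{0,t}$, which encode the quenched laws, converge in law for every $t$ if and only if $S_n$ converges in the sense of finite-dimensional distributions. Every triplet $(\psi,\Sigma,\nu)$ arises in this way.*

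*Proof.* **Tightness.** The process $W^n=(H^n(0),a(H^n))$ is a random walk in $\mathbb R^{d+1}$. The variables $W^n_1$ are tight. This is clear under (a), and it is Lemma 14 under (b). By Skorokhod's theorem [19, Theorem 16.14], convergence of such random walks at time $1$ implies convergence in $D$. So $(W^n)$ is tight in $D$, which in particular gives (12).

By Lemma 5, for large $n$ we have $\|H^n_I\|_L\le(1+Lc_L)|W^n_I|$, and $H^n_t$ is $c_La(H^n_t)$-Lipschitz on $[-L,L]^d$. Hence $(H^n)$ is tight in $D(\mathbb R_+,C)$. Any limit point $H$ is a Lévy process. By Theorem 3, it drives a Lévy environment $V$, and $Z^n$ converges along the same subsequence. Since $H$ has no fixed jump, $S_n$, $V^n_{0,t}$ and $Z^n_t$ also converge along it.

**Identification.** We claim that for a Lévy environment the following data determine one another:

1. the law of $H_1(y)$, for each $y$;
2. the law of $V_{0,t}(\lambda)$, for each $t$ and $\lambda$;
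3. the annealed law of $Z_t$, for each $x$ and $t$.

Take regular partitions. In (6), the approximation is a Markov chain whose transition from $y$ is the law of $y+H_{t/m}(y)$. So 1 determines 2. By (5), $H_1(y)$ is a limit of sums of independent copies of $\eta_{(0,1/m]}(y)$. So 2 determines 1. Items 2 and 3 are equivalent by (3) and the uniqueness of Laplace transforms. By continuity in $t$, it suffices to know 3 for almost every $t$.

Under either (a) or (b), all limit points therefore share these data. This gives the other condition. It also gives the convergence of $Z^n$, because the annealed process is Markov. The same argument applied to finite sets of points $y$ shows that the law of $H_1$ and the laws of the maps $V_{0,t}$ determine one another. This proves the quenched statement.

**All triplets occur.** Given a Lévy environment, take $\gamma_n=n$ and $N_n=n^2\mathbf 1$. Let $F_{n,k}$ be the GW map which Lemma 11 attaches to $V_{(k-1)/n,k/n}$. The errors in that lemma add up to $o(1)$ over $k\le n$. By (5), $S_n\to H_1$ almost surely. ∎

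**Remark 1.** In a constant environment, (a) says that $\gamma_n(\mathrm{id}-F_{n,1})$ converges, which is the classical criterion. In general, (a) concerns a triangular array of i.i.d. vectors and is decided by the Gnedenko–Kolmogorov conditions. Suppose that $S_n$ converges jointly in $y$. The Lévy measure of $a(H)$ is the image of $\nu$ under $F\mapsto a(h_F)$. So the limit has only multiplicative catastrophes, as in [2, 16, 24], if and only if

$$\gamma_n\,\mathbb P\big(a(h_{F_{n,1}})>\varepsilon\big)\to0\qquad\text{for all }\varepsilon>0.$$

**Remark 2.** Condition (12) cannot be dropped from (b). Take $d=1$ and integers $M_n\to\infty$ with $\log M_n=o(\log N_n)$. With probability $1/\gamma_n$, every individual has $M_n$ children. With the same probability, each survives with probability $1/M_n$. Otherwise each has one child. Then $Z^n_t$ converges to $0$, $x$ or $\infty$ according to the sign of a continuous-time simple random walk. This limit is not Markov.

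## 4 Compositions of Laplace exponents and sums of their logarithms

Whenever GW maps occur in this section, $N$ is large enough for the boxes $[-L,L]^d$ under consideration to lie below $\log N$.

### 4.1 Finite compositions

**Lemma 5.** *Let $F$ be a GW map or an element of $\mathfrak B$. Then $\mathrm{id}+h_F$ is non-decreasing and $1$-Lipschitz on $\mathbb R^d$, and $0\le a(h_F)\le d$. Moreover, with $c_L=2e^{3L+3}$,*

$$|h_F(y)-h_F(y')|\le c_L\,a(h_F)\,|y-y'|\qquad(|y|,|y'|\le L). \tag{13}$$

*Proof.* By Lemma 11 it suffices to treat a GW map. Let $\lambda\le N$ and consider a parent of type $i$. Mark each of its children of type $j$ with probability $\lambda_j/N_j$, independently. Then $F_i(\lambda)/N_i$ is the probability that there is a mark. Likewise, $\lambda_j\partial_jF_i(\lambda)/N_i$ is the probability that there is exactly one mark, and that it is of type $j$. Set

$$q_i=F_i-\lambda_i\partial_iF_i .$$

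Then $q_i/N_i$ is the probability that there are at least two marks, or a mark of a type other than $i$. In particular, $\sum_{j\ne i}\lambda_j\partial_jF_i\le q_i\le F_i$.

The events defining $F_i$ and $q_i$ increase with the set of marks. If each mark is kept with probability $e^{-r}$, they persist with conditional probabilities at least $e^{-r}$ and $e^{-2r}$ respectively. Hence, for $\lambda,\lambda'\le N$ with $\lambda'\ge e^{-r}\lambda$ and $r\geq 0$,

$$F_i(\lambda)\le e^rF_i(\lambda'),\qquad q_i(\lambda)\le e^{2r}q_i(\lambda').$$

The first inequality gives the first assertion.

Put $h=h_F$ and $\lambda=e^y$. We have $\partial_ih_i=-q_i/F_i$ and $\sum_j|\partial_jh_i|\le2q_i/F_i$. The ratio $q_i/F_i$ lies in $[0,1]$, and changes by a factor at most $e^{3r}$ when $y$ moves by $r$. Its average over the segment from $0$ to $\mathbf e_i$ is $h_i(0)-h_i(\mathbf e_i)$. The remaining assertions follow. ∎

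Since $a$ is linear and continuous, (13) extends to sums of functions $h_F$ and to their limits.

**Lemma 6.** *Let $h_1,\dots,h_m$ come from maps as in Lemma 5, and put*

$$\Phi_k=\mathrm{id}+h_k,\qquad \eta_{j}=\Phi_{j+1}\circ\dots\circ\Phi_m-\mathrm{id},\qquad U_{j}=\sum_{k>j}h_k .$$

*If $\max_j\|\eta_{j}\|_L\le M$ or $\max_j\|U_{j}\|_L\le M$, then*

$$\|\eta_{0}-U_{0}\|_L\le c_{L+M}\,M\,a(U_{0}).$$

*Proof.* Fix $|y|\le L$, and let $x_k=y+\eta_k(y)$ and $r_k=y+U_k(y)$. In the first case, apply (13) to

$$\eta_0(y)-U_0(y)=\sum_k\big(h_k(x_k)-h_k(y)\big).$$

In the second case, write

$$x_{k-1}-r_{k-1}=\Phi_k(x_k)-\Phi_k(r_k)+h_k(r_k)-h_k(y).$$

This gives $|x_{k-1}-r_{k-1}|\le|x_k-r_k|+c_{L+M}Ma(h_k)$, and we sum over $k$. ∎

### 4.2 From compositions to sums and back

Write $\Phi_I=\mathrm{id}+\eta_I$. Since $\Phi_I$ is $1$-Lipschitz, (V1) gives

$$|\eta_{I\cup J}(y)-\eta_I(y)|\le|\eta_J(y)|. \tag{14}$$

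An interval $J$ is *$(\varepsilon,L)$-quiet* for $V$ if $\|\eta_I\|_L\le\varepsilon$ for all intervals $I\subset J$. A finite partition is *$(\varepsilon,L)$-fine* if each cell is a point or an $(\varepsilon,L)$-quiet open interval. We use the same terms for a path $H$, with $H_I$ in place of $\eta_I$. By (V2) and compactness, every finite partition of $(0,T]$ has a fine refinement. The same holds for a càdlàg path. In particular, (14) shows that $\sup_{I\subset(0,T]}\|\eta_I\|_L<\infty$. Put $\varepsilon_0=1/(4dc_2)$.

**Proposition 7.** *For every environment $V$ there is a unique càdlàg path $H$ in $C$, starting from $0$, which satisfies (5). Its jumps are $H_{\{u\}}=\eta_{\{u\}}$, and its increments satisfy (13) with $a(H_I)\geq0$. If $J$ is $(\varepsilon,L)$-quiet for $V$ or for $H$, then*

$$\|\eta_J-H_J\|_L\le c_{L+\varepsilon}\,\varepsilon\,a(H_J). \tag{15}$$

*If $J$ is $(\varepsilon_0,1)$-quiet for $V$, then*

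$$a(H_J)\le2d,\qquad\|H_J\|_1\le1. \tag{16}$$

*The bounds (15) and (16) also hold for the pairs $(V^n,H^n)$ of Section 3.*

*Proof.* Let $J$ be $(\varepsilon_0,1)$-quiet, and let $U$ be the sum of the $\eta_I$ over a partition of $J$. Lemma 6 gives $\|\eta_J-U\|_1\le a(U)/(4d)$. Hence $a(U)\le d+a(U)/2$, so that $a(U)\le2d$ and $\|U\|_1\le1$. Together with Lemma 6, this proves the assertion about $(V^n,H^n)$.

Fix an $(\varepsilon_0,1)$-fine partition $\mathcal P_0$ of $(0,T]$, and put $A=2d\,\#\mathcal P_0$. Every refinement of $\mathcal P_0$ satisfies $\sum_Ia(\eta_I)\le A$. Let $\mathcal P$ be an $(\varepsilon,L)$-fine refinement with $\varepsilon\le1$, and let $\mathcal P'$ refine $\mathcal P$. By Lemma 6,

$$\sum_{J\in\mathcal P}\Big\|\eta_J-\sum_{I\in\mathcal P',\,I\subset J}\eta_I\Big\|_L\le c_{L+1}\varepsilon A .$$

Hence, for every interval $J$, the sums $\sum\eta_I$ over the partitions of $J$ converge in $C$ under refinement. Call the limit $H_J$. It is additive in $J$, and

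$$\sum_{J\in\mathcal P}\|\eta_J-H_J\|_L\le c_{L+1}\varepsilon A.$$

In particular, the partial sums in Lemma 6 approach increments of $H$ uniformly. Passing to the limit gives (15) and (16).

If $J$ is $(\varepsilon,L)$-quiet for $V$ with $\varepsilon\le\varepsilon_0$, these bounds give $\|H_J\|_L\le(1+2dc_{L+1})\varepsilon$. So (V2) holds for $H$. Thus $t\mapsto H_{(0,t]}$ is càdlàg, with jumps $\eta_{\{u\}}$.

To prove (5), fix an $(\varepsilon,L)$-fine partition $\mathcal P$. The intervals $I_k$ which contain no point cell of $\mathcal P$ are quiet. By (15), they contribute at most $c_{L+\varepsilon}\varepsilon a(H_t)$. There are at most $\#\mathcal P$ other intervals. If $I_k$ contains the point cell $u$, then both $\eta_{I_k}$ and $H_{I_k}$ tend to $\eta_{\{u\}}$ with the mesh. Letting $\varepsilon\to0$ proves (5). Uniqueness follows from (5). ∎

**Proposition 8.** *Let $V^n$ be environments, or the families of Section 3 after arbitrary time changes. Let $H^n$ be their paths.*

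*(i) If $H^n$ converges locally uniformly in $(t,y)$, then there is an environment $V$ such that $\sup_{I\subset(0,T]}\|\eta^n_I-\eta_I\|_L\to0$ for all $T,L$.*

*(ii) If $V^n$ converges in this sense to an environment $V$, then $H^n$ converges locally uniformly to the path of $V$.*

*Proof.* (i) Fix $T$ and $L_0$. For large $n$, the quantities $a(H^n_T)$ and $\sup_{I\subset(0,T]}\|H^n_I\|_{L_0}$ are bounded, by $A$ and $M$ say. Apply (15) with $\varepsilon=M$. We obtain $L$ such that all the $\Phi^n_I$, $I\subset(0,T]$, map $[-L_0,L_0]^d$ into $[-L,L]^d$.

Let $\varepsilon\le1$, and take a partition $\mathcal P$ which is $(\varepsilon/2,L)$-fine for $\lim H^n$. It is $(\varepsilon,L)$-fine for $H^n$ when $n$ is large. Write $\Phi^n_I$ as the composition of the maps $\Phi^n_{I\cap J}$, $J\in\mathcal P$. Replace these factors one at a time by those of $\Phi^m_I$. The factors are $1$-Lipschitz, so (15) gives

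$$\|\eta^n_I-\eta^m_I\|_{L_0}\le\sum_{J\in\mathcal P}\|\eta^n_{I\cap J}-\eta^m_{I\cap J}\|_L\le2c_{L+1}\varepsilon A+\#\mathcal P\sup_{I'\subset(0,T]}\|H^n_{I'}-H^m_{I'}\|_L .$$

The sequence is therefore uniformly Cauchy. The limit maps belong to $\mathfrak B$ by Lemma 11. Properties (V1) and (V2) pass to uniform limits.

(ii) An $(\varepsilon_0/2,1)$-fine partition for $V$ is $(\varepsilon_0,1)$-fine for $V^n$ when $n$ is large. By (16), $a(H^n_T)$ and $a(H_T)$ are then bounded by some $A$. Now take an $(\varepsilon/2,L)$-fine partition $\mathcal P$ for $V$. For large $n$, (15) gives

$$\|H^n_I-H_I\|_L\le2c_{L+1}\varepsilon A+\#\mathcal P\sup_{I'\subset(0,T]}\|\eta^n_{I'}-\eta_{I'}\|_L .$$

Let $n\to\infty$, and then $\varepsilon\to0$. ∎

### 4.3 Proof of Theorem 1

**The formulas (6) and (7).** Let $x_m=z_m=y$, $x_{k-1}=\Phi_{I_k}(x_k)$ and $z_{k-1}=z_k+H_{I_k}(z_k)$. Then

$$|z_{k-1}-x_{k-1}|\le|z_k-x_k|+|H_{I_k}(z_k)-\eta_{I_k}(z_k)| .$$

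The $x_k$ are bounded by some $L-1$, independently of the partition. Once the sum in (5) is less than $1$, induction shows that $|z_k|\le L$ and that $|z_0-x_0|$ is at most this sum. This proves (6). In particular, $H$ determines $V$.

Similarly, $x_0-y=\sum_kH_{I_k}(x_k)+o(1)$. Once $H$ is known to have the form (4), this gives (7). The jump terms converge by (13), dominated convergence and the right continuity of $v$.

**The path of an environment has the form (4).** Put $K=H(0)$, and write $\bar h=h-h(0)$. By (13), $\|\bar H_I\|_L\le Lc_La(H_I)$, so $\bar H$ has bounded variation. Its jumps are the $h_{G_s}$ with $G_s=V_{\{s\}}/V_{\{s\}}(\mathbf 1)$, and $\sum_{s\le t}a(h_{G_s})\le a(H_t)$. Let $\bar H^c$ be its continuous part.

For an interval $J$, the map $\psi_J=\mathrm{id}-V_J/V_J(\mathbf 1)$ is a branching mechanism vanishing at $\mathbf 1$, and

$$-e^{-y}\psi_J(e^y)=e^{\bar\eta_J(y)}-\mathbf 1 .$$

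If $J$ is $(\varepsilon,L)$-quiet with $\varepsilon\le1$, the right side differs from $\bar\eta_J$ on $[-L,L]^d$ by at most $C_L\,\varepsilon\,a(\eta_J)$.

Sum over the open cells of partitions of $(s,t]$ which become arbitrarily fine and whose point cells exhaust the jump times. The sums of the $a(\eta_J)$ stay bounded, and the sums of the $\bar\eta_J$ converge to $\bar H^c_{(s,t]}$. So $-\lambda\bar H^c_{(s,t]}(\log\lambda)$ is a limit of branching mechanisms. By Lemma 12, it is itself one.

**Every driving path occurs.** Let $\mathcal S$ be the set of finite sums of functions $h_G$ with $G\in\mathfrak B$ and $G(\mathbf 1)=\mathbf 1$. If $H$ has the form (4), then each $\bar H_J$ lies in the closure of $\mathcal S$, by Lemma 12. Take a partition $\mathcal P$ of $(0,T]$ which is $(\varepsilon,L)$-fine for $H$, and build a step path as follows.

- At a point cell, keep the jump of $H$.
- In an open cell $J$, place one jump with map $\lambda\mapsto e^{K_J}\lambda$. Add finitely many jumps $h_G$ whose sum $U\in\mathcal S$ satisfies $\|U-\bar H_J\|_L\le\varepsilon/\#\mathcal P$.

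We have $\|U\|_L\le3\varepsilon$, so $a(U)\le6d\varepsilon$. By (13), each partial sum of $U$ has norm at most $6dLc_L\varepsilon$. The step path is therefore within $C_L\varepsilon$ of $H$ on $[0,T]\times[-L,L]^d$.

A step path drives the environment obtained by composing its jumps. By Proposition 8, these environments converge to an environment whose path is $H$. ∎

## 5 Application to extinction and explosion

Let $d=1$, and consider a Lévy environment with triplet $(\psi,\Sigma,\nu)$. When the catastrophes are multiplicative, Grey's condition on $\psi$ decides absorption whatever the environment [16]. General catastrophes enter the test through

$$\psi^*(\lambda)=\psi(\lambda)-\lambda\psi(1)+\lambda\int\log\frac{\lambda F(1)}{F(\lambda)}\,\nu(dF).$$

This function is finite by (9) and (13). It is non-negative on $[1,\infty)$ and non-positive on $(0,1]$.

**Theorem 9.** *Let $x,t>0$.*

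*(i) If $\int_2^\infty d\lambda/\psi^*(\lambda)<\infty$, then $\mathbb P_x(Z_t=0\mid V)>0$ a.s. Conversely, suppose that the integral is infinite and that $\nu$-a.e. $F$ is unbounded. Suppose also that, for some $c\in(0,1]$, $F(\lambda)\ge F(1)\lambda^c$ on $[1,\infty)$ for all $F$ outside a set of finite $\nu$-measure. Then $\mathbb P_x(Z_t=0)=0$.*

*(ii) If $\int_0^{1/2}d\lambda/|\psi^*(\lambda)|<\infty$, then $\mathbb P_x(Z_t=\infty\mid V)>0$ a.s. Conversely, suppose that the integral is infinite and that $F(0+)=0$ for $\nu$-a.e. $F$. Suppose also that, for some $c\in(0,1]$, $F(\lambda)\le F(1)\lambda^c$ on $(0,1]$ for all $F$ outside a set of finite $\nu$-measure. Then $\mathbb P_x(Z_t=\infty)=0$.*

*Proof.* By (3), the question is whether $\Phi_{(0,t]}(y)$ stays bounded as $y\to+\infty$ in case (i), and as $y\to-\infty$ in case (ii). The argument uses only that each $h_F$ is non-increasing and each $\mathrm{id}+h_F$ is non-decreasing. These properties are preserved by $h\mapsto-h(-\cdot)$, so it suffices to prove (i).

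**Removing $K$.** Let $\bar\Phi$ correspond to the driving path $\bar H=H-K$. We claim that for all $y$,

$$|\Phi_I(y)-\bar\Phi_I(y)|\le2M,\qquad M=\sup_{J\subset I}|K_J|. \tag{17}$$

For a finite composition with trajectory $(x_k)$, put $z_k=x_k-\sum_{l>k}h_l(0)-M\le x_k$. Then

$$z_{k-1}=z_k+\bar h_k(x_k)\le z_k+\bar h_k(z_k).$$

By monotonicity, $z_0\le\bar\Phi_I(y)$, and so $x_0\le\bar\Phi_I(y)+2M$. The lower bound is symmetric. The general case follows from the step approximation of Section 4.3.

**Lyapunov functions.** Put $R(y)=e^{-y}\psi^*(e^y)$ and $r(y)=e^{-y}\psi(e^y)-\psi(1)$. The function $R$ is continuous and non-decreasing. Read backwards from time $t$, equation (7) for $\bar H$ describes a non-increasing Markov process $X$ in $[0,\infty)$, with $X_0=y>0$ and $X_t=\bar\Phi_{(0,t]}(y)$. For $g\in C^1$,

$$\mathbb E[g(y)-g(X_t)]=\mathbb E\int_0^t\mathcal Kg(X_s)\,ds,\qquad \mathcal Kg(u)=r(u)g'(u)+\int\big(g(u)-g(u+\bar h_F(u))\big)\nu(dF).$$

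Suppose that $\int^\infty du/R(u)<\infty$. Take $g(0)=0$ and $g'(u)=1/R(u\vee y_0)$. By concavity, $\mathcal Kg\ge g'R$, which equals $1$ on $[y_0,\infty)$. Therefore

$$t\,\mathbb P(X_t>y_0)\le\frac{y_0}{R(y_0)}+\int_{y_0}^{y}\frac{du}{R(u)}\le2\int_{y_0/2}^{y}\frac{du}{R(u)}\qquad(y\geq y_0). \tag{18}$$

Letting $y\to\infty$ and then $y_0\to\infty$ shows that $\bar\Phi_{(0,t]}(\infty)<\infty$ a.s.

For the converse, first delete the exceptional jumps, so that $u+\bar h_F(u)\ge cu$ for $u\ge0$. The function

$$g(y)=\int_0^y\frac{du}{1+R(u/c)}$$

is concave and unbounded, and $\mathcal Kg(u)\le g'(cu)R(u)\le1$. Hence $\mathbb E[g(y)-g(X_t)]\le t$ for all $y$, which forces $\bar\Phi_{(0,t]}(\infty)=\infty$ a.s. The same then holds on every subinterval of $(0,t]$, because $\bar\Phi_J(y)\le y$ for $y\geq0$. The deleted jumps are finitely many and their maps are unbounded. Restoring them does not change the conclusion. ∎

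For example, take $\psi=0$ and $\Sigma=0$, and let

$$F_z(\lambda)=\frac\lambda2+\frac{1-e^{-z\lambda}}{2z}$$

occur with intensity $z^{-1}(\log1/z)^{b-1}dz$ on $(0,1/2)$, where $b>0$. Each event leaves at least half of the population alive. Here $\psi^*(\lambda)\asymp\lambda(\log\lambda)^b$ at infinity, and the hypothesis of the converse holds with $c=1/2$. So zero is accessible if and only if $b>1$.

The same estimate transfers extinction from the limit to the discrete populations.

**Corollary 10.** *Let $d=1$ and assume the conditions of Theorem 4. Put $R_n(y)=-\gamma_n\mathbb E[\bar h_{F_{n,1}}(y)]$. If*

$$\lim_{y_0\to\infty}\limsup_{n\to\infty}\int_{y_0}^{\log N_n}\frac{dy}{R_n(y)}=0,$$

*then the extinction time of $Z^n$ converges in law, in $[0,\infty]$, to that of $Z$.*

*Proof.* The proof of (18) applies to the discrete chain started from $\log N_n$, with $R_n$ in place of $R$. With (17) and the tightness of $H^n(0)$, it shows that $V^n_{t-s,t}(N_n)$ is tight for $0<s<t$. By (11) and (V1), for every $\lambda$,

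$$\mathbb P(Z^n_t=0)\ge\mathbb E\big[e^{-xV^n_{0,t-s}(\lambda)}\big]-\mathbb P\big(V^n_{t-s,t}(N_n)>\lambda\big)-o(1).$$

Hence $\liminf\mathbb P(Z^n_t=0)\ge\mathbb P(Z_{t-s}=0)$. Weak convergence gives $\limsup\mathbb P(Z^n_t=0)\le\mathbb P(Z_t=0)$. Let $s\to0$. ∎

## 6 Auxiliary results

### 6.1 Laplace exponents and branching mechanisms

**Lemma 11.** *A limit of elements of $\mathfrak B$, or of GW maps with $N\to\infty$, belongs to $\mathfrak B$ if it takes values in $\Lambda$. Conversely, for $F\in\mathfrak B$, $n\ge1$ and any scale $N$, there is a GW map $\hat F$ such that, whenever $e^L<\min_jN_j$,*

$$\|h_{\hat F}-h_F\|_L\le\frac{|F(e^L\mathbf 1)|}{\min_jN_j}+\big|\log(1-e^{-ne^{-L}})\big| .$$

*Proof.* Let $F$ be such a limit. By (11) and the compactness of $E$, $e^{-\langle x,F\rangle}$ is the Laplace transform of a law on $E$ for every $x$. So $F\in\mathfrak B$.

For the converse, let $\tilde F$ be obtained from (1) by replacing $\kappa_i$ with $\kappa_i(1-e^{-n\lambda_1})$. Then $f_i(s)=\exp(-\tilde F_i(N(\mathbf 1-s))/N_i)$ is the generating function of a mixed Poisson vector. Its GW map is $N(\mathbf 1-e^{-\tilde F/N})$ for $\lambda\le N$. The bound follows from $ue^{-u}\le1-e^{-u}\le u$. ∎

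**Lemma 12.** *A finite pointwise limit of branching mechanisms is a branching mechanism. If $\psi$ is a branching mechanism with $\psi(\mathbf 1)=0$, then $y\mapsto-e^{-y}\psi(e^y)$ lies in the closure of $\mathcal S$.*

*Proof.* Let $\psi^k\to\psi$ and fix $i$. For $\theta>-\mathbf 1$, the function $\exp(\psi^k_i(\mathbf 1+\theta)-\psi^k_i(\mathbf 1))$ is the Laplace transform of an infinitely divisible law on $\mathbb R^d$. This law has Lévy measure $e^{-\langle\mathbf 1,z\rangle}\mu^k_i(dz)$, carried by $\mathbb R_+^d$, and its coordinates other than the $i$-th are non-negative.

The transforms converge near $0$, so the laws converge weakly. The limit is infinitely divisible and has the same two support properties. Its Lévy–Khintchine formula shows that $\psi_i$ has the form (2), provided that $\limsup_{t\to0}\psi_i(t\mathbf 1)\le0$. Indeed, this makes $\mu_i$ finite away from $0$ and $\kappa_i$ non-negative. The proviso holds because $\psi_i^k(t\mathbf 1)\le t\psi_i^k(\mathbf 1)$ for $t\le1$, by convexity.

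For the second claim, delete the small jumps of $\mu_i$ and replace $\beta_i\lambda_i^2$ by $2\beta_ik^2(e^{-\lambda_i/k}-1+\lambda_i/k)$. Adjust $b_{ii}$ to keep $\psi(\mathbf 1)=0$. By this approximation, we may assume that $\beta_i=0$ and that $\mu_i$ is finite. Then $G=\mathrm{id}-\psi/m$ belongs to $\mathfrak B$ for large $m$, and $mh_G\to-e^{-y}\psi(e^y)$. ∎

### 6.2 Convergence of the populations

**Lemma 13.** *If $V^n\to V$, then $Z^n$ converges in law in $D(\mathbb R_+,E)$ to the process (3).*

*Proof.* After a time change, the convergence of $V^n$ is uniform. Let $P^n_{s,t}$ and $P_{s,t}$ be the transition operators. By (11) and the Stone–Weierstrass theorem, $P^n_{s,t}g-P_{s,t}g\to0$ for every $g\in C(E)$, uniformly in the starting point and in $s\le t\le T$. Moreover $P_{s,t}g$ is continuous, and it tends uniformly to $g$ as $V_{s,t}\to\mathrm{id}$. The finite-dimensional distributions therefore converge.

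For tightness, let $\rho$ be a metric on $E$ and fix $\delta>0$. Call $[u,v)$ *$\alpha$-calm* if, for large $n$ and every stopping time $\tau$ with values in $[u,v)$,

$$\mathbb P\Big(\sup_{\tau\le t<v}\rho(Z^n_\tau,Z^n_t)>\delta\ \Big|\ \mathcal F_\tau\Big)\le\alpha .$$

By the preceding paragraph and Ottaviani's inequality, this holds if $(u,v)$ is quiet enough. So for each $\alpha$, the interval $[0,T)$ splits into finitely many $\alpha$-calm cells $[t_i,t_{i+1})$, $0\le i<p$. For small $\theta$, the intervals $[t_i-\theta,t_i)$ and $[t_i,t_i+\theta)$ are $\alpha/p$-calm.

Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $Z^n$ is at distance more than $\delta$ from $Z^n_{\tau_j}$. The partition for $\alpha=1/2$ bounds the expected number of $\tau_j<T$ by a constant $A$. For general $\alpha$, consider the event that no cell contains two of the $\tau_j$, and that $Z^n$ oscillates by at most $2\delta$ on each of the short intervals. It has probability at least $1-(A+2)\alpha$. On this event there are no times $r<s<t<T$ with $t-r<\theta$ and

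$$\rho(Z^n_r,Z^n_s)\wedge\rho(Z^n_s,Z^n_t)>2\delta .$$

The oscillations near $0$ and $T$ are controlled as well. Since $E$ is compact, this is the usual tightness criterion [5, Section 13]. ∎

### 6.3 Tightness of the sums

**Lemma 14.** *Under condition (b) of Theorem 4, the variables $\|S_n\|_1$ are tight.*

*Proof.* **Short intervals.** Start the process from $x=\mathbf e_i$. For small $t$ and large $n$, $Z^n_t$ is close to $\mathbf e_i$ with high annealed probability. By (11), the $i$-th coordinate of $V^n_{0,t}(\lambda)$ is then close to $\lambda_i$ with high probability. The functions $\eta^n_I$ are $2$-Lipschitz. So, given $\varepsilon>0$, there is $t_0$ such that

$$u_n(t):=\mathbb P\big(\|\eta^n_{(0,t]}\|_2>\varepsilon/2\big)\quad\text{satisfies}\quad\limsup_nu_n(t)\le1/20\quad\text{for a.e. }t\le t_0 .$$

From now on we index intervals by generations and drop $n$. Let $m=\lfloor\gamma_nt_0/2\rfloor$ and $k\le m$. By (14),

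$$\mathbb P(\|\eta_{(0,k]}\|_2>\varepsilon)\le u_n(t)+u_n(t+k/\gamma_n)\qquad\text{for every }t.$$

Average over $t\in(0,t_0/2)$ and apply Fatou's lemma. For large $n$, this probability is at most $1/4$ for all $k\le m$.

Let $\tau$ be the first $k$ with $\|\eta_{(0,k]}\|_2>2\varepsilon$. If $\tau=k\le m$ and $\|\eta_{(k,m]}\|_2\le\varepsilon$, then $\|\eta_{(0,m]}\|_2>\varepsilon$ by (14). By independence, $\mathbb P(\tau\le m)\le1/3$.

**Cancellation.** We show that, if $\varepsilon$ is small, then $(0,m]$ is $(\varepsilon_0,1)$-quiet on $\{\tau>m\}$. Let $j\le k\le m$ and $|y|\le1$. Put $F=V_{(0,j]}$ and $z=\Phi_{(j,k]}(y)$, so that $|\log F(e^z)-y|\le2\varepsilon$.

By (13), $\partial_iF_i(e^2\mathbf 1)\ge1-C\varepsilon$, where $C$ depends only on $d$. The function $\partial_iF_i$ is non-increasing in each variable, and $F_i\ge\lambda_i\partial_iF_i$. Hence

$$F_i(e^z)\ge(1-C\varepsilon)\,e^{z_i\wedge2}.$$

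For small $\varepsilon$, this gives $z_i\le y_i+C'\varepsilon\le2$ for all $i$. Next, by monotonicity,

$$y_i-2\varepsilon\le\log F_i\big(e^{z\vee(-2)}\big)\le z_i\vee(-2)+2\varepsilon ,$$

so $z_i\ge y_i-4\varepsilon$. This proves the claim.

**Conclusion.** Put $\sigma_0=0$. Let $\sigma_{l+1}$ be the first $k$ such that $(\sigma_l,k]$ is not $(\varepsilon_0,1)$-quiet. The gaps $\sigma_{l+1}-\sigma_l$ are i.i.d., and they exceed $m$ with probability at least $2/3$. So the number $Q$ of indices $l\geq1$ with $\sigma_l\le\gamma_n$ is tight.

By (16), each block of generations strictly between two consecutive $\sigma_l$ contributes at most $1$ to $\|S_n\|_1$. A single generation contributes at most $|\log F_{n,k}(\mathbf 1)|+2$. Thus

$$\|S_n\|_1\le(Q+1)\Big(3+\max_{k\le\gamma_n}|\log F_{n,k}(\mathbf 1)|\Big),$$

which is tight by (12). ∎
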